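# An elementary approach to the long time behaviour of infinitely many peakons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the long time asymptotics obtained by L.-C. Li for solutions of the Camassa–Holm equation made of infinitely many peakons. One of his assertions, the separation of the peaks in the sector where they are labelled from left to right, is false. We give a counterexample and show that separation holds in an averaged sense. Every other assertion of his two main theorems is proved in full, under a weaker summability hypothesis.

## 1. Introduction

The Camassa–Holm (CH) equation
$$u_t-u_{xxt}+3uu_x=2u_xu_{xx}+uu_{xxx},\qquad x\in\mathbb R,$$
has weak solutions which are finite sums of peaked waves, called peakons [CH]. Beals, Sattinger and Szmigielski [BSS] found their long time behaviour by means of Stieltjes continued fractions. In [L], Li considered the infinite sums
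$$u(x,t)=\frac12\sum_{j=1}^\infty p_j(t)e^{-|x-q_j(t)|},\tag{1.1}$$
whose parameters obey
$$\dot q_j=\frac12\sum_{k=1}^\infty e^{-|q_j-q_k|}p_k,\qquad \dot p_j=\frac12p_j\sum_{k=1}^\infty \operatorname{sgn}(q_j-q_k)e^{-|q_j-q_k|}p_k,\tag{1.2}$$
with $\operatorname{sgn}0=0$. We study (1.2) in the sectors
$$\begin{aligned}\mathcal S_-&=\{(q,p)\in l^\infty\oplus l^1\mid q_1<q_2<\cdots,\ p_j>0\text{ for all }j\},\\ \mathcal S_+&=\{(q,p)\in l^\infty\oplus l^1\mid q_1>q_2>\cdots,\ p_j>0\text{ for all }j\}.\end{aligned}$$
Li assumes in addition that $\sum j^2p_j<\infty$. Let $\lambda_1>\lambda_2>\cdots$ be the positive eigenvalues, at time $0$, of the operator $L$ on $l^2$ with entries
$$L_{ij}=\tfrac12\sqrt{p_ip_j}\,e^{-|q_i-q_j|/2}.\tag{1.3}$$
The main results of [L], Theorems 4.3 and 5.2 there, assert that for all $j\ne k$, as $t\to\infty$,
$$\text{in }\mathcal S_-:\qquad p_j\to0,\qquad q_j\to\infty,\qquad q_j=o(t);\tag{1.4}$$
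$$\text{in }\mathcal S_-:\qquad |q_j-q_k|\to\infty;\tag{1.5}$$
$$\text{in }\mathcal S_+:\qquad p_j\to2\lambda_j,\qquad |q_j-q_k|\to\infty,\qquad q_j\sim\lambda_jt.\tag{1.6}$$

Li solves a Toda flow by factorization in a Hilbert Lie group and applies a convergence theorem from [DLT]. He then uses exterior powers in $\mathcal S_+$, and an induction on ten asymptotic statements in $\mathcal S_-$. Eckhardt and Teschl [ET] later used inverse spectral theory to show that solutions whose momentum is a finite measure split into a train of peakons. The work closest to ours is that of Chang, Eckhardt and Kostenko [CEK], who extend the results of [L] by means of the moment problem and Hankel determinants. They note that Theorem 4.3 of [L] claims slightly more than they obtain as $t\to\infty$.

We will prove (1.4) and (1.6) directly from the differential equations. **Assertion (1.5), which is Theorem 4.3(b) of [L], cannot be proved, because it is false.** For the data $q_j(0)=-1/j$, $p_j(0)=1/j!$, which satisfy Li's hypotheses, we show that
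$$\liminf_{t\to\infty}\,(q_{j+1}(t)-q_j(t))=0\qquad\text{for every }j.$$
We do not know of an earlier counterexample. In place of (1.5), we prove that each peak is far from all the others along all of its path except a part of density zero.

The idea is as follows. The velocity of the $n$-th peak is its own height plus the contributions $A_n$ and $B_n$ of the peaks with smaller and larger labels. The successive differences of the sequence
$$0=A_1,\ B_1,\ A_2,\ B_2,\ \dots$$
are, up to a sign fixed by the sector, logarithmic derivatives of bounded positive functions. Hence the time integrals of its terms are ordered, up to additive constants. This shows at once that they are bounded in $\mathcal S_+$, and after a short induction that they are $o(t)$ in $\mathcal S_-$. In both sectors the limiting heights are therefore the mean speeds, and so they are ordered like the peaks. In $\mathcal S_-$ they form a nondecreasing summable sequence of nonnegative numbers, which must vanish. In $\mathcal S_+$ they are the eigenvalues in decreasing order.

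Section 2 contains the basic identities and global existence, and Section 3 the two facts about $L$ that we need. In Section 4 we prove (1.4), without using $L$, and then disprove and replace (1.5). In Section 5 we prove (1.6). No result of [L] is assumed. We use only Picard's theorem in Banach spaces and the min–max principle for positive compact operators.

## 2. The equations of motion in the sectors $\mathcal S_\pm$

Let $\sigma=\pm1$ in $\mathcal S_\pm$, and let $m_n=p_n/2$ be the height of the $n$-th peakon. Put
$$\begin{gathered}g_n=\sigma(q_n-q_{n+1}),\qquad r_n=1-e^{-g_n},\qquad M_n=\sum_{k\le n}m_k,\qquad M=\sum_{k=1}^\infty m_k,\\ A_n=\sum_{k<n}m_ke^{-\sigma(q_k-q_n)},\qquad B_n=\sum_{k>n}m_ke^{-\sigma(q_n-q_k)}.\end{gathered}\tag{2.1}$$
The sector is described by the inequalities $m_n>0$, $r_n>0$, and in it (1.2) becomes
$$\dot q_n=A_n+m_n+B_n,\qquad \dot m_n=\sigma m_n(B_n-A_n).\tag{2.2}$$
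With $\sigma$ fixed, (2.1) and (2.2) make sense on all of $l^\infty\oplus l^1$. From the definitions,
$$A_1=0,\qquad A_{n+1}=e^{-g_n}(A_n+m_n),\qquad B_n=e^{-g_n}(m_{n+1}+B_{n+1}).\tag{2.3}$$

**Lemma 2.1.** *Along any solution of (2.2), $M$ is constant and*
$$\dot r_n=\sigma r_n(A_{n+1}-B_n),\tag{2.4}$$
$$\sigma\dot M_n=(A_n+m_n)B_n=A_{n+1}(m_{n+1}+B_{n+1}).\tag{2.5}$$

*Proof.* By (2.3), $\dot q_n=e^{g_n}A_{n+1}+B_n$ and $\dot q_{n+1}=A_{n+1}+e^{g_n}B_n$. Thus $\dot g_n=\sigma(e^{g_n}-1)(A_{n+1}-B_n)$, which is (2.4).

Both products in (2.5) equal $F_n:=e^{g_n}A_{n+1}B_n$. With $F_0=0$, we have
$$\sigma\dot m_n=(A_n+m_n)B_n-A_n(m_n+B_n)=F_n-F_{n-1},$$
and (2.5) follows by summation. For fixed $t$, the sequence $A_n+m_n$ is bounded and $B_n\to0$ as $n\to\infty$. So $F_n\to0$ and $\dot M=0$. $\square$

**Proposition 2.2.** *For initial data in $\mathcal S_\pm$, the system (1.2) has a unique solution in $\mathcal S_\pm$, defined for all $t\ge0$. The condition $\sum j^2p_j<\infty$ is preserved.*

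*Proof.* The vector field in (2.2) is Lipschitz on bounded subsets of $l^\infty\oplus l^1$, so there is a unique maximal solution. By (2.2) and (2.4), $m_n$ and $r_n$ satisfy homogeneous linear equations with continuous coefficients, so they stay positive. The solution therefore remains in the sector, where $\|m\|_1=M$ and $0<\dot q_n\le M$. It is bounded on bounded time intervals, and hence global. Since $m_n(t)\le e^{Mt}m_n(0)$, the same argument works with the norm $\sum j^2|p_j|$ in place of the $l^1$ norm. $\square$

From now on we fix a solution in one of the two sectors. The letter $C$ denotes constants which may depend on the solution and on the indices, but not on $t\ge0$. Set
$$\alpha_n(t)=\int_0^tA_n\,ds,\qquad\beta_n(t)=\int_0^tB_n\,ds.$$
Integrating (2.2) and (2.4), and using $m_n\le M$ and $r_n<1$, we obtain the relations on which the proofs rest:
$$\sigma(\beta_n-\alpha_n)=\log\frac{m_n(t)}{m_n(0)}\le C,\qquad \sigma(\alpha_{n+1}-\beta_n)=\log\frac{r_n(t)}{r_n(0)}\le C,\tag{2.6}$$
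$$q_n(t)=q_n(0)+\alpha_n(t)+\beta_n(t)+\int_0^tm_n\,ds.\tag{2.7}$$

**Corollary 2.3.** (a) *The limits $c_n=\lim_{t\to\infty}m_n(t)\geq 0$ exist, and $\sum c_n\le M$.*

(b) *The functions $m_nA_n$ and $A_nB_n$ are integrable on $[0,\infty)$.*

(c) *If $\alpha_n+\beta_n=o(t)$, then $q_n(t)/t\to c_n$.*

*Proof.* By (2.5), each $M_n$ is monotone in $t$, and it lies between $0$ and $M$. This gives (a), and shows that $\sigma\dot M_{n-1}=A_n(m_n+B_n)$ is integrable, which gives (b). Part (c) follows from (2.7). $\square$

**Remark 2.4.** The use of monotone partial sums goes back to Moser's study of the Toda lattice [Mo]; see also [DLT]. For finitely many Degasperis–Procesi peakons, scattering is deduced from the equations of motion in [LS].

## 3. The Lax operator

The operator (1.3) has entries $L_{ij}=\sqrt{m_im_j}\,e^{-|q_i-q_j|/2}$. The results of this section are known, and we include their proofs for completeness. The Lax pair is due to Calogero and Françoise [CF] (see also [RB]), and the argument for simplicity follows [L].

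**Proposition 3.1.** (a) *$L$ is a positive Hilbert–Schmidt operator of infinite rank. Its nonzero eigenvalues $\lambda_1>\lambda_2>\cdots$ are simple.*

(b) *$\dot L=[K,L]$, where $K_{ij}=\frac\sigma2\operatorname{sgn}(j-i)L_{ij}$. The $\lambda_k$ do not depend on $t$.*

*Proof.* (a) Since $L_{ij}^2\le m_im_j$, the operator is Hilbert–Schmidt. The functions $f_a(s)=e^{(s-a)/2}\mathbf 1_{\{s<a\}}$, $a\in\mathbb R$, are linearly independent, and $\int f_af_b\,ds=e^{-|a-b|/2}$. So every leading block of $L$ is a positive definite Gram matrix. Hence $L$ is positive and has infinite rank.

Suppose $Lx=\lambda x$ with $\lambda>0$, and $x_1=\cdots=x_n=0$. In the columns $k>n$, row $n$ of $L$ is a positive multiple of row $n+1$. Thus $(Lx)_n=0$ implies $(Lx)_{n+1}=0$, that is, $x_{n+1}=0$. By induction an eigenvector is determined by its first component, so $\lambda$ is simple.

(b) Both $\dot L$ and $[K,L]$ are symmetric, so let $i\le j$. From (2.2),
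$$\dot L_{ij}=\tfrac\sigma2\,(2B_j+m_j-m_i-2A_i)\,L_{ij}.$$
On the other hand,
$$[K,L]_{ij}=\tfrac\sigma2\sum_k\big(\operatorname{sgn}(k-i)+\operatorname{sgn}(k-j)\big)L_{ik}L_{kj}.$$
The terms with $i<k<j$ vanish. The product $L_{ik}L_{kj}$ equals $L_{ij}m_ke^{-|q_i-q_k|}$ for $k\le i$, and $L_{ij}m_ke^{-|q_j-q_k|}$ for $k\ge j$. So the two expressions agree.

As functions of $t$, $(\sqrt{m_j})_j$ is continuous in $l^2$ and $q$ is continuous in $l^\infty$. Therefore $L$ and $K$ are continuous in the Hilbert–Schmidt norm, and the entrywise equation, once integrated, holds in that norm. Since $K$ is skew-symmetric, the solution of $\dot U=KU$, $U(0)=I$, is orthogonal, and $U^TLU$ is constant. $\square$

## 4. Asymptotics in the sector $\mathcal S_-$

In this section $\sigma=-1$, so (2.6) gives
$$\alpha_n\le\beta_n+C,\qquad\beta_n\le\alpha_{n+1}+C.\tag{4.1}$$
Also, by (2.2) and (2.4),
$$\frac d{dt}(m_nr_n)=m_nr_n(A_n-A_{n+1}).\tag{4.2}$$

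**Theorem 4.1.** *For a solution in $\mathcal S_-$ and every $n$, we have $p_n(t)\to0$, $q_n(t)\to\infty$ and $q_n(t)=o(t)$ as $t\to\infty$.*

*Proof.* We first show by induction that $A_n\to0$. We have $A_1=0$; suppose that $A_n\to0$. By (4.2), the derivative of the positive function $m_nr_n$ is at most the integrable function $m_nA_n$. So $m_nr_n$ converges. By (2.3),
$$A_{n+1}=e^{-g_n}A_n+m_n-m_nr_n$$
then converges to some $a\ge0$. Suppose $a>0$. As $A_{n+1}B_{n+1}$ is integrable, so is $B_{n+1}$. By (4.1), $A_{n+1}$ is then integrable too, which contradicts $a>0$. This completes the induction.

Hence $\alpha_n=o(t)$ for all $n$, and $\beta_n=o(t)$ by (4.1). By Corollary 2.3(c), $q_n/t\to c_n$. The ordering of the peaks now gives $0\le c_1\le c_2\le\cdots$. Since $\sum c_n<\infty$, every $c_n$ is zero. Thus $p_n\to0$ and $q_n=o(t)$.

Finally, as in [L], the decay of $m_1$ forces the peaks to infinity. By (2.7) and (2.6),
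$$q_n(t)\ge q_1(t)\ge q_1(0)+\beta_1(t)=q_1(0)+\log\frac{m_1(0)}{m_1(t)}\to\infty.\qquad\square$$

**Corollary 4.2.** *In $\mathcal S_-$, $u(x,t)\to0$ as $t\to\infty$, uniformly on each half-line $x\le R$.*

*Proof.* We have $0<u(x,t)\le Me^{x-q_1(t)}$. $\square$

We turn to (1.5). If the first $n$ peaks are far from the rest, then each eigenvalue of the leading $n\times n$ block of $L$ is close, in relative terms, to some $\lambda_k$. But the eigenvalues of this block tend continuously to $0$, so they must cross the gaps between the $\lambda_k$. The next result makes this precise by a relative perturbation estimate of a kind familiar in numerical linear algebra [BD].

**Proposition 4.3.** *For a solution in $\mathcal S_-$, suppose that $\rho=\liminf_{k\to\infty}\lambda_{k+1}/\lambda_k<1$. Then for every $n$,*
$$\liminf_{t\to\infty}\,(q_{n+1}(t)-q_n(t))\le2\log\frac{1+\rho}{1-\rho}.$$

*Proof.* Put $\varepsilon=e^{-g_n/2}$. Write $x\in l^2$ as $x'+x''$, where $x'$ is supported on the indices $\le n$ and $x''$ on the indices $>n$. Let $D=L'\oplus L''$ be the corresponding block diagonal part of $L$.

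For $i\le n<j$ we have $L_{ij}=\varepsilon L_{in}L_{n+1,j}/\sqrt{m_nm_{n+1}}$. Hence, with $e_j$ the standard basis vectors,
$$(Lx',x'')=\varepsilon\,\frac{(Lx',e_n)}{\sqrt{L_{nn}}}\cdot\frac{(Lx'',e_{n+1})}{\sqrt{L_{n+1,n+1}}}.$$
The Cauchy–Schwarz inequality for the positive form of $L$ gives
$$2|(Lx',x'')|\le2\varepsilon\,(Lx',x')^{1/2}(Lx'',x'')^{1/2}\le\varepsilon(Dx,x).$$
That is, $(1-\varepsilon)D\le L\le(1+\varepsilon)D$. By the min–max principle, every positive eigenvalue $\nu$ of $D$ satisfies
$$|\lambda_l-\nu|\le\varepsilon\nu\qquad\text{for some }l.\tag{4.3}$$

Take for $\nu=\nu(t)$ the largest eigenvalue of the $n\times n$ block $L'$. It is continuous and positive, and $\nu\le M_n\to0$ by Theorem 4.1. So for all large $k$ there is a time $t_k$ with $\nu(t_k)=\frac12(\lambda_k+\lambda_{k+1})$. Since $\nu$ has a positive minimum on each bounded interval, $t_k\to\infty$.

Every $\lambda_l$ is at distance at least $\frac12(\lambda_k-\lambda_{k+1})$ from $\nu(t_k)$. Therefore (4.3) yields
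$$e^{-g_n(t_k)/2}\ge\frac{\lambda_k-\lambda_{k+1}}{\lambda_k+\lambda_{k+1}}.$$
Now let $k\to\infty$ along a subsequence on which $\lambda_{k+1}/\lambda_k\to\rho$. $\square$

**Corollary 4.4.** *Let $q_j(0)=-1/j$ and $p_j(0)=1/j!$. These data lie in $\mathcal S_-$ and satisfy $\sum j^2p_j(0)<\infty$, but $\liminf_{t\to\infty}(q_{n+1}-q_n)=0$ for every $n$. In particular, (1.5) is false.*

*Proof.* If $x_1=\cdots=x_k=0$, then
$$(Lx,x)\le\Big(\sum_{j>k}\sqrt{m_j}\,|x_j|\Big)^2\le\|x\|^2\sum_{j>k}m_j.$$
The min–max principle at $t=0$ gives $\lambda_{k+1}\le\frac12\sum_{j>k}1/j!\le1/(k+1)!$. So the $\lambda_k$ decay faster than any geometric sequence, and $\rho=0$. $\square$

**Remark 4.5.** (a) By the same estimate, (1.5) fails whenever the $p_j(0)$ decay exponentially.

(b) The faulty step in [L] is (4.16) of the arXiv version, where the limit $t\to\infty$ is taken term by term in an eigenvector expansion. In the notation used there, the same step would give $0$ as the limit of $2\sum_k\lambda_k\phi_k(1,t)^2/p_1(t)$, which is identically $1$. The proof of $q_j=o(t)$ in [L] relies on (1.5), whereas ours does not.

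The rest of this section provides a substitute for (1.5). It is not needed for (1.4) or (1.6).

**Lemma 4.6.** *In $\mathcal S_-$, $\alpha_{n+1}(t)=o(q_n(t))$ as $t\to\infty$, for every $n$.*

*Proof.* We use the classical tridiagonal inverse of $L$ (see [GK], [L]). With $r_0=1$, let $J$ be the symmetric tridiagonal matrix with
$$J_{ii}=\frac1{m_i}\Big(\frac1{r_{i-1}}+\frac1{r_i}-1\Big),\qquad J_{i,i+1}=-\frac{e^{-g_i/2}}{r_i\sqrt{m_im_{i+1}}}.$$
Direct multiplication gives $JL=LJ=I$ entrywise. We treat $J$ only as a matrix; multiplication by its powers involves finite sums. The matrix $((-1)^{i+j}J_{ij})$ has nonnegative entries, so
$$(J^l)_{ii}\ge (J_{ii})^l\ge(m_ir_i)^{-l},\qquad l\ge1.\tag{4.4}$$

From $\dot J=-J\dot LJ$ and Proposition 3.1(b), we get $\frac d{dt}J^l=[K,J^l]$. Fix an even $l\geq 2$ and let $T=\sum_{i\le n}(J^l)_{ii}$. In $\dot T=2\sum_{i\le n}\sum_jK_{ij}(J^l)_{ij}$, the terms with $j\le n$ cancel. Using $LJ^l=J^{l-1}$, we find
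$$\dot T=-\sum_{i\le n<j}L_{ij}(J^l)_{ij}=\sum_{i,j\le n}L_{ij}(J^l)_{ij}-\sum_{i\le n}(J^{l-1})_{ii}\le M_nT.$$
The last step uses (4.4) and the fact that the leading $n\times n$ blocks of $L$ and $J^l$ are positive semidefinite, with traces $M_n$ and $T$.

By (2.7), $\int_0^tM_n\,ds\le nq_n(t)+C$. Hence $\log T\le nq_n+C$, and (4.4) gives $-\log(m_ir_i)\le nq_n/l+C$ for $i\le n$. Integrating (4.2) and summing over $i\le n$, we obtain
$$\alpha_{n+1}(t)=\sum_{i\le n}\log\frac{m_i(0)r_i(0)}{m_i(t)r_i(t)}\le\frac{n^2}l\,q_n(t)+C,$$
where $C$ depends on $l$. Since $q_n\to\infty$ and $l$ is arbitrarily large, the lemma follows. $\square$

**Theorem 4.7.** *For a solution in $\mathcal S_-$, let $d_n=\min_{k\ne n}|q_n-q_k|$. Then for every $n$,*
$$\lim_{t\to\infty}\frac1{q_n(t)}\int_0^te^{-d_n(s)}\,\dot q_n(s)\,ds=0.$$
*Thus, for any $R$, the points of its path at which the $n$-th peak has another peak within distance $R$ form a set of density zero. In particular, $\limsup_{t\to\infty}|q_n-q_k|=\infty$ for all $k\ne n$.*

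*Proof.* Put $B_0=\beta_0=0$. By (2.3), $m_ne^{-g_n}\le A_{n+1}$, and $m_ne^{-g_{n-1}}\le B_{n-1}$ if $n>1$. Therefore
$$e^{-d_n}\dot q_n\le B_{n-1}+A_n+B_n+A_{n+1}.$$
By (4.1), the integral of the right-hand side over $[0,t]$ is at most $4\alpha_{n+1}+C$. This is $o(q_n)$ by Lemma 4.6. The remaining statements follow because $\dot q_n>0$ and $q_n\to\infty$. $\square$

## 5. Asymptotics in $\mathcal S_+$ and in permuted sectors

Now $\sigma=1$, and the inequalities (4.1) are reversed:
$$\beta_n\le\alpha_n+C,\qquad\alpha_{n+1}\le\beta_n+C.\tag{5.1}$$

**Theorem 5.1.** *For a solution in $\mathcal S_+$ and all $n\ne k$, we have $p_n(t)\to2\lambda_n$, $|q_n(t)-q_k(t)|\to\infty$ and $q_n(t)\sim\lambda_nt$ as $t\to\infty$.*

*Proof.* Since $\alpha_1=0$, (5.1) shows that all the nondecreasing functions $\alpha_n$, $\beta_n$ are bounded, and hence converge. By Corollary 2.3(c), $q_n/t\to c_n$, so $c_1\ge c_2\ge\cdots$.

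By (2.6), $m_n$ and $r_n$ have positive limits. The function $m_n(1-r_n)\le A_{n+1}$ is integrable, so $r_n\to1$. That is, $g_n\to\infty$ for every $n$, and the peaks separate.

It remains to show that $c_n=\lambda_n$. By what we have proved, $L(t)\to\operatorname{diag}(c_1,c_2,\dots)$ entrywise. By (2.5), the tails $\sum_{j>N}m_j=M-M_N$ decrease in time. So the squares of the entries of $L(t)$ outside the leading $N\times N$ block have sum at most $2M\sum_{j>N}m_j(0)$, which tends to $0$ with $1/N$ uniformly in $t$. The convergence therefore holds in the Hilbert–Schmidt norm.

By the min–max principle, the $n$-th largest eigenvalue of $L(t)$ tends to that of the limit, which is $c_n$. By Proposition 3.1(b), it equals $\lambda_n$ for all $t$. $\square$

**Corollary 5.2.** *In $\mathcal S_+$, the limits $\gamma_n=\lim_{t\to\infty}(q_n(t)-\lambda_nt)$ exist, and*
$$\lim_{t\to\infty}\ \sup_{x\in\mathbb R}\Big|u(x,t)-\sum_{n=1}^\infty\lambda_ne^{-|x-\lambda_nt-\gamma_n|}\Big|=0.$$

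*Proof.* By (2.5) and (2.3), $0\le\dot M_n\le M^2e^{-g_n}$. Also $g_n/t\to\lambda_n-\lambda_{n+1}>0$. So each $M_n$ converges exponentially fast, and $m_n-\lambda_n$ is integrable. The existence of $\gamma_n$ now follows from (2.7).

Consequently, the difference between the $n$-th term of (1.1) and the $n$-th term of the series above tends to zero uniformly in $x$. In each series, the terms with $n>N$ have sum at most $\sum_{n>N}m_n(0)$, uniformly in $x$ and $t$. $\square$

**Remark 5.3.** The system (1.2) and the space $l^\infty\oplus l^1$ are invariant under every permutation $\pi$ of $\mathbb N$. After relabelling, the results of Section 4 hold in each sector $q_{\pi(1)}<q_{\pi(2)}<\cdots$, and those of this section hold in each sector $q_{\pi(1)}>q_{\pi(2)}>\cdots$. The restriction on $\pi$ made in [L] is not needed.

## References

[BD] Barlow, J. and Demmel, J., *Computing accurate eigensystems of scaled diagonally dominant matrices*, SIAM J. Numer. Anal. **27** (1990), 762–791.

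[BSS] Beals, R., Sattinger, D. and Szmigielski, J., *Multipeakons and the classical moment problem*, Adv. Math. **154** (2000), 229–257.

[CEK] Chang, X.-K., Eckhardt, J. and Kostenko, A., *Infinite-peakon solutions of the Camassa–Holm equation*, arXiv:2509.23826.

[CF] Calogero, F. and Françoise, J.-P., *A completely integrable Hamiltonian system*, J. Math. Phys. **37** (1996), 2863–2871.

[CH] Camassa, R. and Holm, D., *An integrable shallow water equation with peaked solitons*, Phys. Rev. Lett. **71** (1993), 1661–1664.

[DLT] Deift, P., Li, L.-C. and Tomei, C., *Toda flows with infinitely many variables*, J. Funct. Anal. **64** (1985), 358–402.

[ET] Eckhardt, J. and Teschl, G., *On the isospectral problem of the dispersionless Camassa–Holm equation*, Adv. Math. **235** (2013), 469–495.

[GK] Gantmacher, F. and Krein, M., *Oscillation matrices and kernels and small vibrations of mechanical systems*, revised edition, AMS Chelsea, Providence, 2002.

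[L] Li, L.-C., *Long time behaviour for a class of low-regularity solutions of the Camassa–Holm equation*, Commun. Math. Phys. **285** (2009), 265–291; arXiv:0712.3229.

[LS] Lundmark, H. and Szmigielski, J., *Degasperis–Procesi peakons and the discrete cubic string*, Int. Math. Res. Pap. (2005), no. 2, 53–116.

[Mo] Moser, J., *Finitely many mass points on the line under the influence of an exponential potential – an integrable system*, Lecture Notes in Physics **38**, Springer, Berlin, 1975, 467–497.

[RB] Ragnisco, O. and Bruschi, M., *Peakons, r-matrix and Toda lattice*, Physica A **228** (1996), 150–159.
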